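\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Wig}{\mathcal{W}}
\newcommand{\Mcyl}{\mathcal{M}_{\mathrm{cyl}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Cylindrical Wigner Measures from a Single Regular State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Falconi's theorem that the Wigner measures of a
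bosonic field are exactly the cylindrical measures on the dual of its space of
test functions. The approximating quantum states are obtained by rescaling and
translating one regular state, and taking Riemann sums. The argument covers
measures with values in the positive functionals of any C*-algebra, and any
C*-norm on the tensor product. Its only hypothesis is that the Weyl algebra has
a regular state. This hypothesis is absent from the original statement, but it
is necessary, and we exhibit a symplectic space on which it fails. The theorem
is thus proved for precisely those symplectic spaces for which it is true.
\end{abstract}

\noindent 2010 Mathematics Subject Classification: \emph{Primary:} 81Q20,
81S05. \emph{Secondary:} 46L30, 28C20.

\noindent Keywords and Phrases: Wigner measures, cylindrical measures, CCR
algebra, regular states.

\section{Introduction}

Wigner measures describe what remains of a family of quantum states when the
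semiclassical parameter $h$ tends to zero. They are a standard tool for
finitely many degrees of freedom \cite{LP}, and were extended to Fock space by
Ammari and Nier \cite{AN}. Falconi \cite{Fa} formulated the theory for the Weyl
C*-algebra $\W_h(X,\varsigma)$ of an arbitrary real symplectic space, without
choosing a representation. His main result \cite[Theorems 1.11 and 5.3]{Fa}
identifies the set of all Wigner measures with the cone of cylindrical measures
on the algebraic dual $X^*$.

The aim of this paper is to give an elementary proof of that result, and to
determine its exact range of validity. In this introduction we restrict to
scalar measures. The complete statement is Theorem~\ref{thm:main}.

\subsection{The set of all cylindrical Wigner measures}

A state\footnote{As in \cite{Fa}, a \emph{state} is a positive functional. It
is \emph{normalized} if it has norm one.} $\omega$ on $\W_h(X,\varsigma)$ is
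\emph{regular} if its generating functional
$\G_\omega(x)=\omega(W_h(x))$ is continuous along each line through the origin.
Regular states are compared with cylindrical measures in two topologies: $\fT$
tests against Weyl operators, and $\fP$ against smooth cylindrical symbols.
Their join is denoted by $\fP\vee\fT$.

\begin{thm}\label{thm:intro}
Let $(X,\varsigma)$ be a real symplectic space. If $\W_1(X,\varsigma)$ has a
regular normalized state, then the $\fP\vee\fT$-cluster points, as $h\to0$, of
bounded families of regular states are exactly the cylindrical measures on
$X^*$. Otherwise, the only cluster point is the zero measure.
\end{thm}

The first alternative holds for all complex inner product spaces and for all
spaces of finite or countable dimension (Proposition~\ref{prop:exist}). In
\cite{Fa} its conclusion is asserted for every $X$. That assertion is false,
because the second alternative does occur (Proposition~\ref{prop:none}).

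The construction takes a few lines. Let $\rho$ be a regular normalized state,
and put $\chi=\G_\rho$. Rescaling $\rho$ and translating it by $z\in X^*$ gives
a state $\rho_{h,z}$ on $\W_h(X,\varsigma)$ with generating functional
$e^{2iz(x)}\chi(\sqrt h\,x)$. If $b$ is a finite linear combination of Weyl
operators, then $z\mapsto\rho_{h,z}(b)$ is a trigonometric polynomial. It is
bounded by $\|b\|$, and it is nonnegative if $b\ge0$. Being cylindrical, it can
be integrated against any cylindrical measure $M$. This defines a state
$\omega_h=\int\rho_{h,z}\dd M(z)$, with
\begin{equation}\label{eq:formula}
  \G_{\omega_h}(x)=\chi(\sqrt h\,x)\,\hat M(x)\;.
\end{equation}
Regularity of $\rho$ gives $\chi(\sqrt h\,x)\to1$, and so $\omega_h\to M$. For
vector-valued measures it is enough to replace the integral by its Riemann
sums.

\subsection{An overview of earlier constructions}

The proof in \cite[\S5.4]{Fa} starts from a finite dimensional approximation
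result. It then builds projective systems of sets of generating maps, treating
countable and uncountable dimension separately. It relies on vector-valued
versions of the commutative and noncommutative Bochner theorems, and it requires
the maximal tensor norm.

Formulas of the type \eqref{eq:formula} are not new. In finite dimension,
\eqref{eq:formula} is Werner's convolution of a measure with a state \cite{We};
see also \cite{Na,An}. Honegger and Rieckers \cite{HR} study quantizations in
which the Weyl operators are multiplied by scalar factors. Kaschek, Neumaier
and Waldmann \cite{KNW} deform classical states into quantum ones by a Gaussian
convolution. The closest work is that of Falconi and Fratini
\cite[Definition 1.10 and Proposition 1.11]{FF}, where the anti-Wick
quantization of a complex inner product space is used in the semiclassical
analysis of states. Its transpose is \eqref{eq:formula}, with $M$ scalar and
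$\chi$ Gaussian. The shortest earlier arguments known to us obtain a state from
\eqref{eq:formula} in one of two ways: from the positivity of that quantization,
or from Schur's product theorem and the noncommutative Bochner theorem.

None of these tools enters the construction given here. The approximating
functionals are finite sums of product states, so their positivity and their
norm are evident. For the same reason no complex structure or Gaussian is
needed, and the vector-valued case requires no further work.

\subsection{Plan of the paper}

In \S\ref{sec:setting} we recall the definitions. The main theorem is proved in
\S\ref{sec:main}, and its hypothesis is discussed in \S\ref{sec:exist}. The last
section is a complement, not needed for Theorem~\ref{thm:intro}. It contains a
short proof of the compactness and loss of mass results of \cite{Fa}, one of
which also needs a correction. No result of \cite{Fa} is used.

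\section{Weyl C*-algebras and cylindrical measures}\label{sec:setting}

\subsection{The algebra of observables}

Let $(X,\varsigma)$ be a real symplectic space and $h>0$. The Weyl algebra
$\W_h=\W_h(X,\varsigma)$ is generated by unitaries $W_h(x)$, $x\in X$, with
\[
  W_h(-x)=W_h(x)^*\;,\qquad W_h(x)W_h(y)=e^{-ih\varsigma(x,y)}W_h(x+y)\;.
\]
We fix a C*-algebra $\A\neq\{0\}$. For each $h\in(0,1)$ we fix a C*-algebra
$\B_h\supseteq\W_h$ and a C*-norm $\gamma_h$ on the algebraic tensor product of
$\B_h$ and $\A$, and we set
\[
  \fW_h=\B_h\otimes_{\gamma_h}\A\;.
\]
The scalar case is $\A=\C$. We use the following textbook facts.
\begin{itemize}
\item[(a)] Two C*-algebras generated by unitaries satisfying the above
  relations, with the same $h>0$, are *-isomorphic by a map that matches the
  generators \cite[Theorem 5.2.8]{BR2}.
\item[(b)] Positive functionals on a C*-algebra are bounded, and the norm is
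  additive on them. A positive functional on a C*-subalgebra has a positive
  extension of the same norm \cite[\S2.3]{BR1}.
\item[(c)] If $\varphi$ and $\alpha$ are positive functionals on $\B_h$ and
  $\A$, then $\varphi\otimes\alpha$ extends to a positive functional on
  $\fW_h$, of norm $\|\varphi\|\,\|\alpha\|$ \cite[\S IV.4]{Ta}.
\end{itemize}

\subsection{The generating map and regular states}

The \emph{generating map} $\G_\omega:X\to\A'$ of a state $\omega$ on $\fW_h$ is
\[
  \G_\omega(x)(a)=\omega\bigl(W_h(x)\otimes a\bigr)\;.
\]
Since $\A_+$ spans $\A$, we only evaluate it on $a\in\A_+$. For such $a$, the
functional $\omega(\,\cdot\otimes a)$ is positive on $\W_h$, and hence
$|\G_\omega(x)(a)|\le\G_\omega(0)(a)$.

\begin{definition}[Regular and semiclassical states]
A state $\omega$ is \emph{regular} if $t\mapsto\G_\omega(tx)(a)$ is continuous
on $\R$ for all $x\in X$ and $a\in\A_+$. A \emph{semiclassical state} is a net
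of regular states $\omega_\beta$ on $\fW_{h_\beta}$, with $h_\beta\to0$ and
$\sup_\beta\|\G_{\omega_\beta}(0)\|<\infty$.
\end{definition}

From now on $R$ denotes a finite dimensional subspace of $X$. The next lemma is
standard.

\begin{lemma}\label{lem:cont}
If $\omega$ is regular, then $\G_\omega(\cdot)(a)$ is continuous on every $R$.
\end{lemma}

\begin{proof}
We may assume that $\rho=\omega(\,\cdot\otimes a)$ is normalized on $\W_h$. Put
$\|b\|_\rho=\rho(b^*b)^{1/2}$ and $d(x)=\|W_h(x)-1\|_\rho$. Since
$d(x)^2=2-2\operatorname{Re}\rho(W_h(x))$, regularity gives $d(tx)\to0$ as
$t\to0$. The identity $UV-1=U(V-1)+(U-1)$ yields
\begin{equation}\label{eq:d}
  \|W_h(x)W_h(y)-1\|_\rho\le d(x)+d(y)\;.
\end{equation}
Hence $d(x+y)\le d(x)+d(y)+|e^{ih\varsigma(x,y)}-1|$. Expanding in a basis, we
see that $d(x)\to0$ as $x\to0$ in $R$. Finally, by the Cauchy--Schwarz
inequality,
$|e^{-ih\varsigma(y,x)}\rho(W_h(y+x))-\rho(W_h(y))|\le d(x)$.
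\end{proof}

Let $\kappa\in\R$. A complex function $g$ on a subspace of $X$ is
\emph{$\kappa$-positive} if all finite matrices
\[
  \bigl(e^{i\kappa\varsigma(x_j,x_k)}g(x_k-x_j)\bigr)_{j,k}
\]
are positive semidefinite. The function $\G_\omega(\cdot)(a)$ is $h$-positive,
because its matrix has entries $\omega(W_h(x_j)^*W_h(x_k)\otimes a)$. We also
recall the classical Bochner theorem: a continuous $0$-positive function on $R$
has the form
\[
  \hat\nu(x)=\int_{R^*}e^{2i\xi(x)}\dd\nu(\xi)
\]
for a unique finite positive Borel measure $\nu$ on $R^*$.

\subsection{Cylindrical measures}

An \emph{$\A'_+$-valued measure} $\mu$ on $R^*$ is a family
$(\mu_a)_{a\in\A_+}$ of finite positive Borel measures, additive and positively
homogeneous in $a$. For each Borel set $B$, the map $a\mapsto\mu_a(B)$ extends
to a positive functional $\mu(B)$ on $\A$.

\begin{definition}[Cylindrical measure]
A \emph{cylindrical measure} is a family $M=(\mu_R)_R$ of $\A'_+$-valued
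measures on the spaces $R^*$, such that the restriction map $(R')^*\to R^*$
pushes $\mu_{R'}$ forward to $\mu_R$ whenever $R\subset R'$. Its Fourier
transform is
\[
  \hat M(x)(a)=\hat\mu_{R,a}(x)\qquad(x\in R,\ a\in\A_+)\;.
\]
The set of cylindrical measures is denoted by $\Mcyl$.
\end{definition}

Let $V$ be any space in compatible duality with $X$, for instance $V=X^*$. Its
quotients by weakly closed subspaces of finite codimension are the spaces
$R^*$. Thus $\Mcyl$ is the set $\Mcyl(V;\A'_+)$ of \cite{Fa}, whichever $V$ is
chosen.

\subsection{The topologies of semiclassical convergence}

Let $S$ be the disjoint union of $\Mcyl$ and of the sets of regular states on
$\fW_h$, $h\in(0,1)$. We write $\G_M=\hat M$ for $M\in\Mcyl$. For
$f\in C_c^\infty(R^*)$, define $\hat f$ by
$f(\xi)=\int_R\hat f(x)e^{2\pi i\xi(x)}\dd x$, and put
\begin{equation}\label{eq:H}
  H^R_s(f)(a)=\int_R\hat f(x)\,\G_s(\pi x)(a)\dd x\qquad(s\in S)\;.
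\end{equation}
For a state, this is the expectation of the Weyl quantization of $f$, tensored
with $a$. For a cylindrical measure it equals $\int f\dd\mu_{R,a}$, by Fubini's
theorem.

The topology $\fT$ is the coarsest one making all the maps
$s\mapsto\G_s(x)(a)$ continuous. The topology $\fP$ is the coarsest one making
all the maps $s\mapsto H_s^R(f)(a)$ continuous. Neither topology distinguishes
points with the same generating map, so we identify such points. Let
$\Wig\subset S$ be the set of all $\fP\vee\fT$-cluster points of semiclassical
states.

\section{Characterization of the set of all Wigner measures}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(X,\varsigma)$, $\A$, $\B_h$ and $\gamma_h$ be arbitrary.
\begin{itemize}
\item[\textup{(i)}] Suppose that $\W_1$ has a regular normalized state $\rho$,
  and put $\chi(x)=\rho(W_1(x))$. Then $\Wig=\Mcyl$. Moreover, for each
  $M\in\Mcyl$ there are regular states $\omega_h$ on $\fW_h$, $h\in(0,1)$, such
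  that
  \[
    \G_{\omega_h}(x)=\chi(\sqrt h\,x)\,\hat M(x)\;,\qquad
    \omega_h\xrightarrow[h\to0]{\ \fP\vee\fT\ }M\;.
  \]
\item[\textup{(ii)}] If $\W_1$ has no regular normalized state, then
  $\Wig=\{0\}\neq\Mcyl$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Construction of $\omega_h$.} Fix $h$. For $z\in X^*$, the unitaries
$e^{2iz(x)}W_1(\sqrt h\,x)$ generate $\W_1$ and satisfy the Weyl relations with
parameter $h$. By (a) and (b), there is a normalized state $\rho_{h,z}$ on
$\B_h$ with
\[
  \rho_{h,z}\bigl(W_h(x)\bigr)=e^{2iz(x)}\chi(\sqrt h\,x)\;.
\]
Let $E\subset X$ be finite, let $R$ be its span, and let $\varepsilon>0$.
Partition $R^*$ into nonempty Borel sets $B_1,\dots,B_n$, on each of which all
the functions $\xi\mapsto e^{2i\xi(x)}$, $x\in E$, oscillate by at most
$\varepsilon$.\footnote{Cut the unit circle into finitely many short arcs, and
intersect their preimages under these functions.} Choose $z_j\in X^*$ with
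$z_j|_R\in B_j$, and set
\[
  \omega^{E,\varepsilon}=\sum_{j=1}^n\rho_{h,z_j}\otimes\mu_R(B_j)\;.
\]
By (b) and (c), this is a state on $\fW_h$ of norm
$\sum_j\|\mu_R(B_j)\|=\|\hat M(0)\|$. Its value on $W_h(x)\otimes a$ is
$\chi(\sqrt h\,x)\sum_je^{2iz_j(x)}\mu_{R,a}(B_j)$. Therefore
\[
  \bigl|\omega^{E,\varepsilon}\bigl(W_h(x)\otimes a\bigr)
  -\chi(\sqrt h\,x)\hat M(x)(a)\bigr|\le\varepsilon\,\hat M(0)(a)
  \qquad(x\in E,\ a\in\A_+)\;.
\]
By the Banach--Alaoglu theorem, the net $(\omega^{E,\varepsilon})$ has a weak-*
cluster point $\omega_h$ as $E\uparrow X$ and $\varepsilon\downarrow0$. It is a
state with the required generating map. It is regular, since both factors are
continuous along lines.

\emph{Convergence.} We have $\G_{\omega_h}(0)=\hat M(0)$, so the family is
semiclassical. As $h\to0$, regularity of $\rho$ gives $\chi(\sqrt h\,x)\to1$ for
every $x$. This proves convergence in $\fT$. Since $|\chi|\le1$, dominated
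convergence in \eqref{eq:H} proves convergence in $\fP$. Hence
$\Mcyl\subset\Wig$.

\emph{The reverse inclusion.} Let $s\in\Wig$ and $a\in\A_+$. The function
$\G_s(\cdot)(a)$ is a pointwise limit of $h_\beta$-positive functions with
$h_\beta\to0$, so it is $0$-positive. It is continuous on each $R$, because
$s\in S$. By Bochner's theorem, its restriction to $R$ is the Fourier transform
of a unique measure $\mu_{R,a}$. By uniqueness, these measures are additive and
positively homogeneous in $a$, and compatible with restrictions in $R$. Thus
$s\in\Mcyl$, and (i) is proved.

\emph{The second alternative.} If $\omega$ is regular and $a\in\A_+$, then
$\omega(\,\cdot\otimes a)$ is a regular state on $\W_h$. By (a),
$W_h(x)\mapsto W_1(\sqrt h\,x)$ identifies $\W_h$ with $\W_1$. Under the
assumption of (ii), this state must vanish. So all regular states have zero
generating map, and $\Wig=\{0\}$. On the other hand, the Dirac mass at the
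origin times a normalized state of $\A$ is a nonzero element of $\Mcyl$.
\end{proof}

\section{Existence of regular states}\label{sec:exist}

In this section and the next we use some standard rules for $\kappa$-positive
functions (see, \emph{e.g.}, \cite{Na}). Let $g$ be $\kappa$-positive and $g'$
be $\kappa'$-positive. By definition, $\bar g$ is $(-\kappa)$-positive, and
$g(\lambda\,\cdot)$ is $\lambda^2\kappa$-positive for $\lambda\in\R$. By Schur's
product theorem, $gg'$ is $(\kappa+\kappa')$-positive. Finally, by a theorem of
Segal \cite{Se}, a $1$-positive function on $X$ that is continuous on every $R$
is the generating functional of a regular state on $\W_1$.

\subsection{Spaces with a regular state}

The usual quasi-free states \cite{MV} provide a sufficient condition.

\begin{proposition}\label{prop:exist}
Suppose that $X$ has a real inner product whose norm satisfies
$|\varsigma(x,y)|\le|x|\,|y|$. Then $e^{-|x|^2/2}$ is $1$-positive, and so
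Theorem~\ref{thm:main}\textup{(i)} applies. Such an inner product exists if $X$
is a complex inner product space with
$\varsigma=\operatorname{Im}\langle\cdot,\cdot\rangle$, and if $X$ has finite or
countable dimension.
\end{proposition}

\begin{proof}
The kernel $K(x,y)=(x,y)+i\varsigma(x,y)$ is positive semidefinite. Indeed,
with $u=\sum_j(\operatorname{Re}c_j)x_j$ and
$v=\sum_j(\operatorname{Im}c_j)x_j$,
\[
  \sum_{j,k}\bar c_jc_kK(x_j,x_k)=|u|^2+|v|^2-2\varsigma(u,v)\ge0\;.
\]
By Schur's theorem $e^K$ is positive semidefinite, and therefore so is
\[
  e^{i\varsigma(x,y)}e^{-|y-x|^2/2}=e^{-|x|^2/2}\,e^{K(x,y)}\,e^{-|y|^2/2}\;.
\]
This computation does not use the nondegeneracy of $\varsigma$.

On a complex inner product space, take
$(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. If $(e_n)_{n\ge1}$
is a finite or countable basis, make it orthogonal, with
$|e_n|^2=2^n\bigl(1+\max_{j\le n}\varsigma(e_j,e_n)^2\bigr)$. Then
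\[
  \sum_{j,k}\frac{\varsigma(e_j,e_k)^2}{|e_j|^2|e_k|^2}
  \le\sum_{j,k}2^{-j-k}\le1\;,
\]
and the bound follows from the Cauchy--Schwarz inequality.
\end{proof}

The condition passes to subspaces. It therefore holds for the Schwartz and
compactly supported test functions, with the $L^2$ symplectic form, that appear
in the applications in \cite{Fa}.

\subsection{A space without regular states}

Symplectic spaces of uncountable dimension are known to behave badly
\cite{Ro}. The obstruction below is a form of the classical absence of
quasi-invariant measures in infinite dimension \cite{Su}. We claim no novelty
for it, and include a direct proof.

\begin{proposition}\label{prop:none}
Let $X=\R^{(\N)}\oplus\R^{\N}$ be the sum of the finitely supported sequences
and of all sequences, with the symplectic form
\[
  \varsigma\bigl((q,p),(q',p')\bigr)=\sum_n(q_np'_n-q'_np_n)\;.
\]
Then $\W_1(X,\varsigma)$ has no regular normalized state.
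\end{proposition}

\begin{proof}
Suppose that $\rho$ is one, and define $d$ as in Lemma~\ref{lem:cont}. By the
Weyl relations and \eqref{eq:d},
\[
  |\sin\varsigma(x,y)|=\tfrac12\|W_1(x)W_1(y)-W_1(y)W_1(x)\|_\rho
  \le d(x)+d(y)\;.
\]
Let $e_n$ be the canonical basis of the first summand. Choose $\varepsilon_n>0$
such that $d(te_n)\le1/3$ for $|t|\le\varepsilon_n$. Put
$y=\bigl(0,(n/\varepsilon_n)_n\bigr)$, and choose $\delta>0$ with
$d(\delta y)\le1/3$. For large $n$, the number
$t=\pi\varepsilon_n/(2\delta n)$ is at most $\varepsilon_n$, and
$\varsigma(te_n,\delta y)=\pi/2$. This gives $1\le2/3$, a contradiction.
\end{proof}

\begin{remark}
For this space, Theorem~\ref{thm:main}(ii) shows that Theorems 1.11 and 5.3 of
\cite{Fa} fail. The proof given there for uncountable dimension asserts that a
projective limit of nonempty, relatively compact sets is nonempty. That step
requires compact sets, and regularity is not preserved by pointwise limits.
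\end{remark}

\subsection{Continuous symbols}

In \cite[\S1.4]{Fa} the topology $\fP$ is defined with smooth symbols, as above.
In \cite[\S5.1]{Fa} all compactly supported continuous symbols are used.
Theorem~\ref{thm:main} holds for this finer topology too. Only the inclusion
$\Mcyl\subset\Wig$ needs checking, and for this we replace $\chi$ by
\[
  \tilde\chi(x)=\chi(x/\sqrt2)\,\chi(-x/\sqrt2)=|\chi(x/\sqrt2)|^2\;.
\]
The first expression shows that $\tilde\chi$ is $1$-positive, so it comes from
a regular normalized state. The second shows that it is $0$-positive. Then
$\G_{\omega_h}(\cdot)(a)$ is $0$-positive as well, and $H^R_{\omega_h}(\cdot)(a)$
is integration against a positive measure of mass $\hat M(0)(a)$. By uniform
approximation, the convergence extends from $C_c^\infty(R^*)$ to $C_c(R^*)$.

\section{Semiclassical compactness and loss of mass}\label{sec:compact}

Multiplication by a Gaussian also turns a quantum state into a measure, its
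Husimi measure (\emph{cf.}\ \cite{LP}). This reduces the results of
\cite[Theorems 1.3, 1.10, 4.6 and 5.1]{Fa}, for smooth symbols, to ordinary
measure theory.

\begin{thm}\label{thm:compact}
Let $(X,\varsigma)$ be arbitrary. Every semiclassical state has a subnet
$(\omega_\beta)$ for which there are $\A'_+$-valued measures $\mu_R$ on the
spaces $R^*$ with
\begin{equation}\label{eq:vague}
  H^R_{\omega_\beta}(f)(a)\longrightarrow\int_{R^*}f\dd\mu_{R,a}
  \qquad\bigl(\forall R,\ \forall f\in C_c^\infty(R^*),\ \forall a\in\A_+\bigr)\;.
\end{equation}
For any semiclassical state satisfying \eqref{eq:vague}, the following
statements are equivalent:
\begin{itemize}
\item[\textup{(i)}] $M=(\mu_R)_R$ is a cylindrical measure, and
  $\omega_\beta\to M$ in $\fP\vee\fT$;
\item[\textup{(ii)}] $\G_{\omega_\beta}(0)(a)\to\mu_{R,a}(R^*)$ for all $R$ and
  $a\in\A_+$ \textup{(}no loss of mass\textup{)}.
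\end{itemize}
In addition, every $\fP$-cluster point in $S$ of a semiclassical state is a
cylindrical measure.
\end{thm}

\begin{proof}
Put $m=\sup_\beta\|\G_{\omega_\beta}(0)\|$. On each $R$ choose a Euclidean norm
with $|\varsigma(x,y)|\le|x|\,|y|$. By the computation in
Proposition~\ref{prop:exist}, the real function $e^{-h|x|^2/2}$ is $h$-positive
on $R$, and hence $(-h)$-positive. By Bochner's theorem there are positive
measures $\nu_{\beta,R,a}$, of mass $\G_{\omega_\beta}(0)(a)\le m\|a\|$, with
\[
  \hat\nu_{\beta,R,a}(x)=e^{-h_\beta|x|^2/2}\,\G_{\omega_\beta}(x)(a)
  \qquad(x\in R)\;.
\]
They are additive and positively homogeneous in $a$, and
\[
  \Bigl|H^R_{\omega_\beta}(f)(a)-\int f\dd\nu_{\beta,R,a}\Bigr|
  \le m\|a\|\int_R|\hat f(x)|\bigl(1-e^{-h_\beta\pi^2|x|^2/2}\bigr)\dd x
  \longrightarrow0\;.
\]
By the theorems of Banach--Alaoglu and Tychonoff, all the $\nu_{\beta,R,a}$
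converge vaguely along a common subnet. This proves \eqref{eq:vague}.

Evaluation at $x=0$ shows that (i) implies (ii). Conversely, assume (ii), and
let $\psi\in C_c^\infty(R^*)$ with $0\le\psi\le1$. Splitting
$e^{2i\xi(x)}$ by means of $\psi$ and $1-\psi$, we get
\[
  \limsup_\beta\bigl|\hat\nu_{\beta,R,a}(x)-\hat\mu_{R,a}(x)\bigr|
  \le2\int(1-\psi)\dd\mu_{R,a}\;.
\]
The right-hand side can be made arbitrarily small. Hence
$\G_{\omega_\beta}(x)(a)\to\hat\mu_{R,a}(x)$ for all $x\in R$. The limit does not
depend on $R\ni x$, so the measures $\mu_R$ are compatible, and (i) follows.

Finally, let $s\in S$ be a $\fP$-cluster point. Applying \eqref{eq:vague} to a
subnet that converges to $s$, we obtain $H^R_s(f)(a)=\int f\dd\mu_{R,a}$ for all
$f$. Thus $\G_s(\cdot)(a)$ and $\hat\mu_{R,a}$ agree on $R$ as tempered
distributions, and everywhere by continuity. So the $\mu_R$ are compatible, and
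$s\in\Mcyl$.
\end{proof}

By the last assertion, Theorem~\ref{thm:main} remains true if $\Wig$ is defined
using $\fP$ alone, as in \cite[\S5.4]{Fa}.

\begin{remark}
Two further conditions are listed in \cite[Theorem 1.10]{Fa}, in terms of
cutoffs $\psi_\varepsilon\in C_c^\infty(R^*)$ converging boundedly to $1$. By
\eqref{eq:vague} and dominated convergence,
\[
  \lim_{\varepsilon\to0}\lim_\beta
  H^R_{\omega_\beta}\bigl(\xi\mapsto\psi_\varepsilon(\xi)e^{2i\xi(x)}\bigr)(a)
  =\hat\mu_{R,a}(x)\;.
\]
Those conditions state that this number equals
$\lim_\beta\G_{\omega_\beta}(x)(a)$, respectively for all $x\in R$ and for
$x=0$. They are therefore restatements of (i) and (ii).
\end{remark}

\begin{remark}
If mass is lost, the family $(\mu_R)_R$ need not be compatible, and there may be
no $\fP$-cluster point in $S$. Take $\A=\C$, $X=\C^2$ and $R=\C\times\{0\}$.
Let $z\in X^*$ be nonzero and vanish on $R$, and let $\chi(x)=e^{-|x|^2/2}$. The
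states $\omega_h=\rho_{h,z/h}$ form a semiclassical family, and
\[
  H^R_{\omega_h}(f)\to f(0)\;,\qquad H^X_{\omega_h}(f)=f(z/h)+o(1)\to0\;.
\]
A cluster point $s\in S$ would have $\G_s=1$ on $R$ and $\G_s=0$ on $X$, which
is impossible. The existence of cylindrical cluster points asserted in
\cite[Theorems 1.3 and 5.1]{Fa} thus needs an additional assumption, such as
(ii). This does not affect Theorem~\ref{thm:main}, where the states constructed
lose no mass.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AN} Z.~Ammari and F.~Nier. Mean field limit for bosons and infinite
dimensional phase-space analysis. \emph{Ann. Henri Poincar\'e}, 9:1503--1574,
2008.

\bibitem{An} P.~Aniello. Playing with functions of positive type, classical and
quantum. arXiv:1411.1304, 2014.

\bibitem{BR1} O.~Bratteli and D.~W. Robinson. \emph{Operator Algebras and
Quantum Statistical Mechanics 1}. Springer, second edition, 1987.

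\bibitem{BR2} O.~Bratteli and D.~W. Robinson. \emph{Operator Algebras and
Quantum Statistical Mechanics 2}. Springer, second edition, 1997.

\bibitem{Fa} M.~Falconi. Cylindrical Wigner measures. \emph{Doc. Math.},
23:1677--1756, 2018. arXiv:1605.04778.

\bibitem{FF} M.~Falconi and L.~Fratini. Abstract semiclassical analysis of the
van Hove model. arXiv:2407.20603, 2024.

\bibitem{HR} R.~Honegger and A.~Rieckers. Some continuous field quantizations,
equivalent to the C*-Weyl quantization. \emph{Publ. Res. Inst. Math. Sci.},
41:113--138, 2005.

\bibitem{KNW} D.~Kaschek, N.~Neumaier, and S.~Waldmann. Complete positivity of
Rieffel's deformation quantization by actions of $\R^d$. \emph{J. Noncommut.
Geom.}, 3:361--375, 2009.

\bibitem{LP} P.-L. Lions and T.~Paul. Sur les mesures de Wigner. \emph{Rev. Mat.
Iberoamericana}, 9:553--618, 1993.

\bibitem{MV} J.~Manuceau and A.~Verbeure. Quasi-free states of the
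C.C.R.-algebra and Bogoliubov transformations. \emph{Comm. Math. Phys.},
9:293--302, 1968.

\bibitem{Na} F.~J. Narcowich. Conditions for the convolution of two Wigner
distributions to be itself a Wigner distribution. \emph{J. Math. Phys.},
29:2036--2041, 1988.

\bibitem{Ro} P.~L. Robinson. Symplectic pathology. \emph{Quart. J. Math. Oxford
Ser. (2)}, 44:101--107, 1993.

\bibitem{Se} I.~E. Segal. Foundations of the theory of dynamical systems of
infinitely many degrees of freedom. II. \emph{Canad. J. Math.}, 13:1--18, 1961.

\bibitem{Su} V.~N. Sudakov. Linear sets with quasi-invariant measure.
\emph{Dokl. Akad. Nauk SSSR}, 127:524--525, 1959.

\bibitem{Ta} M.~Takesaki. \emph{Theory of Operator Algebras I}. Springer, 1979.

\bibitem{We} R.~Werner. Quantum harmonic analysis on phase space. \emph{J. Math.
Phys.}, 25:1404--1411, 1984.

\end{thebibliography}}

\end{document}
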